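\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Scal{{\mathfrak S}}
\def\Tcal{{\mathcal T}}
\def\ssm{\smallsetminus}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Torelli group and triples on a circle]{The Torelli group and triples of points on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Looijenga's theorem that in genus $\ge 3$, the Torelli
group acts nontrivially on the rational cohomology of the space of $3$-element
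subsets of a closed surface. It needs only a hyperelliptic involution and two
submanifolds that meet in one point. We also derive, without a spectral sequence,
that for a very general complex structure the mixed Hodge structure of this space
is not split over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed connected oriented surface of genus $g$. Write $F_n(X)$ for the
space of $n$-tuples of distinct points of $X$ and $B_n(X):=F_n(X)/\Scal_n$ for the
space of its $n$-element subsets. The group $\Mod(X)$ of isotopy classes of
orientation preserving diffeomorphisms acts on the cohomology of both
spaces.\footnote{Coefficients are in $\QQ$ when none are indicated. A diffeomorphism
$\varphi$ acts on cohomology as $(\varphi^{-1})^*$, so that the pairing with homology
is invariant.} One may ask whether this action sees the Torelli group, the kernel of
the action of $\Mod(X)$ on $H_1(X;\ZZ)$.

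Looijenga \cite{looijenga} showed that it does: \emph{for $g\ge 3$, the Torelli group
acts nontrivially on $H^3(B_3(X))=H^3(F_3(X))^{\Scal_3}$}. He applies a bounding pair
map to the product of three disjoint curves and identifies the variation with a
Lefschetz tube. To see that this tube is nonzero, he determines $H_3(B_3(X))$ by
means of a Leray spectral sequence.

The proof given here determines no homology group of a configuration space and does
not follow any cycle through a Dehn twist. It rests on the fact that the $3$-element
subsets of a circle $c\subset X$ form a manifold whose natural orientation does not
change when $c$ is reversed. A hyperelliptic involution which reverses $c$ therefore
fixes the cohomology class of this manifold. A hyperelliptic involution which
reverses three disjoint circles changes the sign of their product. If the two classes
pair nontrivially, then the two involutions act differently on $H^3(B_3(X))$, although
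both act as $-1$ on $H_1(X;\ZZ)$. Section 2 carries this out, and Section 3 proves the
consequence for mixed Hodge theory that is drawn in \cite{looijenga}.

As to earlier work, our torus is the one used in \cite{looijenga}. For surfaces with
boundary, the subject goes back to Moriyama \cite{moriyama}. In that setting Bianchi
\cite{bianchi}, Bianchi--Miller--Wilson \cite{bmw} and Bianchi--Stavrou \cite{bs}
detect a nontrivial action by intersecting a compact cycle with a properly embedded
submanifold, such as that of the configurations lying on an arc. We borrow this method
from them. The last of these papers also obtains results for ordered configurations on
closed surfaces. Stavrou \cite{stavrou} computes the representations in the unordered
case with one boundary component by means of mapping spaces. Recently Dupont and Hain
\cite{dh} showed that $\Mod(X)$ acts faithfully on $\bigoplus_n H^n(F_n(X))$. We know
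their paper only from its abstract and table of contents, and as free loops play a
role in it, we claim no priority for the class attached to a circle. Our contribution
is the use of the symmetry of this class, which replaces all computation by a sign.
The comparison of a cycle with its image under $-1$ is of course familiar from Ceresa's
work \cite{ceresa}.

\section{Triples of points on a circle}

We abbreviate $B_3(X)$ by $B$. This is an oriented $6$-manifold, whose tangent space
at $\{x_1,x_2,x_3\}$ is $\bigoplus_i T_{x_i}X$. A \emph{circle} in $X$ will be a
smoothly embedded one, with no orientation given. For a circle $c$, the set $B_3(c)$
of its $3$-element subsets is a $3$-dimensional submanifold of $B$, and is closed as a
subset of $B$.

\begin{lemma}\label{lemma:orientation}
The manifold $B_3(c)$ has a natural orientation, which does not depend on an
orientation of $c$.
\end{lemma}

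\begin{proof}
Orient $c$. Given a $3$-element subset of $c$, list its points in their cyclic order
as $x_1,x_2,x_3$, choose positive vectors $v_i\in T_{x_i}c$, and orient $B_3(c)$ there
by $v_1\wedge v_2\wedge v_3$. The choice of the first point does not matter, because
a $3$-cycle is an even permutation. The opposite orientation of $c$ yields
$(-v_3)\wedge(-v_2)\wedge(-v_1)$, and this equals $v_1\wedge v_2\wedge v_3$.
\end{proof}

So intersection with $B_3(c)$ defines a class $u(c)\in H^3(B)$, and for every
orientation preserving diffeomorphism $\varphi$ of $X$ we have
\begin{equation}\label{eq:natural}
\varphi\, u(c)=u(\varphi(c)).
\end{equation}
We evaluate this class on a torus. If $a_1,a_2,a_3$ are disjoint oriented circles in
$X$, then $(x_1,x_2,x_3)\mapsto\{x_1,x_2,x_3\}$ embeds $a_1\times a_2\times a_3$ in
$B$. Let $t\in H_3(B)$ be its class.

\begin{lemma}\label{lemma:point}
If $c$ meets each $a_i$ in exactly one point and does so transversally, then
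$\langle u(c),t\rangle=\pm1$.
\end{lemma}

\begin{proof}
Let $c\cap a_i=\{x_i\}$. The only point of the torus that lies in $B_3(c)$ is
$\{x_1,x_2,x_3\}$. At this point the tangent spaces $\bigoplus_i T_{x_i}a_i$ and
$\bigoplus_i T_{x_i}c$ are complementary.
\end{proof}

\subsection*{The example}
Assume $g\ge 3$. Take three disjoint arcs $\alpha_1,\alpha_2,\alpha_3$ of meridians on
the $2$-sphere, each running from the open northern hemisphere to the open southern
one. Mark their six end points. Mark also $2g-4$ points off the arcs, one north of the
equator and the other $2g-5$ south of it. We realize $X$ as the double cover
$\pi:X\to S^2$ branched in these $2g+2$ points and denote the covering involution by
$\iota$. It preserves the orientation, and we have the following.
\begin{enumerate}
\item[(i)] The involution $\iota$ acts as $-1$ on $H_1(X;\ZZ)$. Indeed, this group is
torsion free and $H_1(X)^\iota\cong H_1(S^2)=0$.
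\item[(ii)] The preimages $a_i:=\pi^{-1}(\alpha_i)$ are disjoint circles, and $\iota$
acts on each as a reflection. So if we orient them in any way, then
$\iota t=(-1)^3t=-t$.
\item[(iii)] The number of branch points north of the equator is four, hence even, so
that the equator lifts to a circle $c$ in $X$. As the equator crosses each $\alpha_i$
once, Lemma \ref{lemma:point} gives $\langle u(c),t\rangle=\pm1$.
\end{enumerate}
The circles $a_1$ and $c$ cross exactly once, so neither separates $X$. By the
classification of surfaces \cite[\S1.3]{fm}, there is then an orientation preserving
diffeomorphism $h$ of $X$ with $h(a_1)=c$.

\begin{theorem}\label{thm:main}
The diffeomorphism $f:=\iota h\iota h^{-1}$ represents an element of the Torelli group
which acts nontrivially on $H^3(B)$.
\end{theorem}

\begin{proof}
By (i), $f$ acts trivially on $H_1(X;\ZZ)$. Since $\iota$ preserves $a_1$, its
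conjugate $h\iota h^{-1}$ preserves $c$, and so $f(c)=\iota(c)$. By
\eqref{eq:natural} this implies $f\,u(c)=\iota\, u(c)$. Hence by (ii),
\[
\langle f\,u(c),t\rangle=\langle \iota\, u(c),t\rangle
=\langle u(c),\iota t\rangle=-\langle u(c),t\rangle .
\]
The right hand side is nonzero by (iii), and so $f\,u(c)\ne u(c)$.
\end{proof}

This completes the proof of Looijenga's theorem.

\begin{remark}
For $g\ge3$, the Torelli group is generated by the bounding pair maps of genus one
\cite{johnson}, and these are all conjugate in $\Mod(X)$. So each of them acts
nontrivially on $H^3(B)$, in particular the one considered in \cite{looijenga}.
\end{remark}

\subsection*{The action is unipotent}
The following is needed only for the Hodge theory. The third symmetric power $S^3X$ is
a closed oriented $6$-manifold which contains $B$ as an open subset. Let
$W\subset H^3(B)$ be the image of the restriction map $H^3(S^3X)\to H^3(B)$.

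\begin{proposition}\label{prop:unipotent}
The Torelli group acts trivially on $W$ and on $H^3(B)/W$.
\end{proposition}

\begin{proof}
The map $(x,y)\mapsto 2(x)+(y)$ is a continuous bijection of $X^2$ onto
$D:=S^3X\ssm B$, and hence a homeomorphism. Poincar\'e--Lefschetz duality therefore
turns the homology sequence of the pair $(S^3X,D)$ into a $\Mod(X)$-equivariant exact
sequence
\begin{equation}\label{eq:sequence}
H^3(S^3X)\longrightarrow H^3(B)\xrightarrow{\ \partial\ } H_2(X^2).
\end{equation}
We have $H^3(S^3X)=H^3(X^3)^{\Scal_3}$, so by the K\"unneth formula the Torelli group
acts trivially on the two outer terms.
\end{proof}

In particular $(f-1)^2=0$ on $H^3(B)$, so that $f$ acts with infinite order. Note also
that $\partial u(c)$ is carried by $c\times c$ and is thus a multiple of
$[c]\times[c]$. So the action is already nontrivial on the subspace
$\partial^{-1}(\sym^2H_1(X))$, which is where it is located in \cite{looijenga}.

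\section{Complex structures and the mixed Hodge structure}

We still assume $g\ge 3$. Let $\Tcal$ be the Teichm\"uller space of $X$, a connected
complex manifold. A point $s\in\Tcal$ gives a marked projective curve $C_s$, and
$B_3(C_s)$ is the smooth variety of its reduced effective divisors of degree $3$. The
marking then puts a mixed Hodge structure on $H:=H^3(B)$, in a way compatible with the
actions of $\Mod(X)$ on $\Tcal$ and on $H$. We use two general facts.
\begin{enumerate}
\item[(a)] If $U$ is a smooth variety, then $H^k(U)$ has weights $\ge k$, and
$W_kH^k(U)$ is the image of the cohomology of any smooth compactification of $U$
\cite[3.2.15, 3.2.17]{deligne}.
\item[(b)] In a smooth projective family from which a relative normal crossing divisor
has been removed, the Hodge filtration on the cohomology of the fibers varies
holomorphically \cite[\S5]{sz}.
\end{enumerate}
Since $S^3C_s$ is smooth and projective, (a) shows that for every $s$, the subspace $W$
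is pure of weight $3$ and $H/W$ has weights $>3$. Blowing up the small diagonal of
$C_s^3$ gives a normal crossing compactification of $F_3(C_s)$, and this can be done in
families. By applying (b) and taking $\Scal_3$-invariants, we find that the Hodge
filtration of $H$ depends holomorphically on $s$.

\begin{corollary}\label{cor:hodge}
For all $s$ outside a countable union of proper closed analytic subsets of $\Tcal$, the
mixed Hodge structure on $H^3(B_3(C_s))$ is not a direct sum of pure Hodge structures
over $\QQ$.
\end{corollary}

\begin{proof}
For a $\QQ$-linear projection $p$ of $H$ onto $W$, let $Z_p$ be the set of $s\in\Tcal$
for which $p$ preserves the Hodge filtration, that is, for which $p$ is a morphism of
mixed Hodge structures. This is a closed analytic subset. If the mixed Hodge structure
splits at $s$, then $s$ lies in some $Z_p$. As there are only countably many $p$, it
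suffices to show that $Z_p\neq\Tcal$.

Suppose that $Z_p=\Tcal$. Then the same holds for the projection $p':=fpf^{-1}$. For
any $s$, the difference $p-p'$ induces a morphism of mixed Hodge structures
$H/W\to W$, which vanishes because its source and target have no weight in common. So
$p$ commutes with $f$, and hence $H\cong W\oplus H/W$ compatibly with the action of
$f$. By Proposition \ref{prop:unipotent}, $f$ then acts trivially on $H$. This
contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The involution also shows that the hypotheses cannot be dropped. It acts as $-1$ on the
first term of \eqref{eq:sequence} and as $+1$ on the last, so that its fixed space in
$H$ is a complement to $W$. If $C_s$ is hyperelliptic, we can take $\iota$ to be
holomorphic, and then $W$ splits off as a Hodge structure. If $g=2$, then $\iota$ is
central in $\Mod(X)$, so this complement is invariant and the Torelli group acts
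trivially on $H$. For hyperelliptic curves and ordered configurations, compare Petersen
and Tommasi \cite{pt}.
\end{remark}

\end{document}
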